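# Superlinear Samples Are Necessary for High-Dimensional Fourier Hashing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many time-domain samples are needed to hash the spectrum of a signal on $\mathbb Z_n^d$ into $B$ bins. This step, usually called HashToBins, drives the near-linear-time sparse Fourier transforms in constant dimension. Its standard implementations lose a factor exponential in $d$. We prove that this loss is inherent and determine its order.

- If $n\ge4$ is even and $d\ge\log_2B$, every hashing scheme with polylogarithmic slack needs $\widetilde\Omega(B^{5/4})$ samples. The bound is unconditional and allows arbitrary sample sets, filters and hash functions.
- In every dimension, $B^{\log_2e+o(1)}\le B^{1.443+o(1)}$ samples suffice.
- For composite $n$ with least prime factor $p$, and $B\le n^{d/2}$, the sample complexity is $B\cdot2^{\Theta(\min\{d,\log_pB\})}$ up to polylogarithmic factors.

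For prime $n$, $B$ samples are enough, so the obstruction is arithmetic. A bin that is cheap to compute must have large additive energy. A sum-difference inequality shows that a bin that separates frequencies cannot.

## 1 Introduction

A sparse Fourier transform finds the $k$ largest Fourier coefficients of a signal of size $N$ without reading the whole signal. In one dimension this takes time $k\cdot\mathrm{poly}\log N$ [GMS05, HIKP12]. The algorithms emulate CountSketch [CCF02]. They read about $B$ samples, with $B=\Theta(k)$, and combine them into $B$ bins. Each frequency is retained in its own bin, together with roughly a $1/B$ fraction of the remaining energy.

On the grid $G=\mathbb Z_n^d$, of size $N=n^d$, this step becomes expensive. The overhead is $(\log N)^{O(d)}$ for tensor powers of the filter of [HIKP12], and $2^{O(d^2)}$ in [IK14, Kap16]. The dimension-independent algorithms of [KVZ19, BKM+23] avoid it by replacing oblivious hashing with adaptive filters, and their running times are at least quadratic in $k$. This leaves a basic question.

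> *Can one hash into $B$ bins with $B\cdot\mathrm{poly}\log N$ samples in every dimension?*

To rule out every construction, we ask only for a weak form of the CountSketch guarantee. Write $\mathbf e(y)=e^{2\pi\mathbf iy}$, $\chi_f(t)=\mathbf e(\langle f,t\rangle/n)$ and $x(t)=\sum_f\widehat x(f)\chi_f(t)$.

**Definition 1.1** (Hashing scheme). A *$(K,B,L)$-scheme* is a distribution over a set $T\subseteq G$ with $|T|\le K$, filters $w_1,\dots,w_B:T\to\mathbb C$, and a map $h:G\to[B]\cup\{\perp\}$. The $j$-th bin holds
$$u_j=\sum_{t\in T}w_j(t)x(t)=\sum_{f\in G}W_j(f)\widehat x(f),\qquad W_j(f):=\sum_{t\in T}w_j(t)\chi_f(t).$$
We require the following for all $f\ne g$ in $G$.

- **Property I (signal).** $\Pr[h(f)\ne\perp]\ge1/L$, and $1\le|W_{h(f)}(f)|\le L$ whenever $h(f)\ne\perp$.
- **Property II (noise).** $\mathbb E\big[\mathbf 1_{h(f)\ne\perp}\,|W_{h(f)}(g)|^2\big]\le L/B$.

We call $L\ge1$ the *slack*.

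The definition does not ask for a flat passband, small leakage, a linear hash function or efficient computation. After rescaling, the filters cited above satisfy it with constant slack in constant dimension.

| Reference | Samples | Slack |
|---|---|---|
| [HIKP12], tensorized | $B\cdot(\log N)^{O(d)}$ | $2^{O(d)}$ |
| [IK14, Kap16] | $B\cdot2^{O(d^2)}$ | $2^{O(d^2)}$ |
| Ours, upper bound | $B\cdot(e/2)^{\rho}\,e^{O(\sqrt\rho)}$ | $O(\rho)$ |
| Ours, lower bound | $\Omega(B\cdot2^{\rho/4}/L^9)$ | any $L$ |

*Table 1: Hashing on $\mathbb Z_n^d$ for $n\ge4$ a power of two. Here $\rho=\min\{d,\log_2B\}$.*

**Theorem 1.2** (Main Theorem). *Let $n$ be composite with least prime factor $p$. Let $d\ge2$, $2\le B\le\sqrt N$ and $\rho:=\min\{d,\log_pB\}$.*

1. *Every $(K,B,L)$-scheme on $\mathbb Z_n^d$ satisfies*
$$K\ge\frac{B\cdot2^{c\rho}}{2400\,L^9},$$
*where $c>0$ is an absolute constant. For even $n$ one may take $c=1/4$.*
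2. *There is a $(K,B,L)$-scheme with $L=O(\rho+1)$ and $K\le B\cdot(e/2)^\rho\cdot e^{O(\sqrt\rho+1)}$.*

This answers the question for all $B\le\sqrt N$. For composite $n$, polylogarithmic slack and $B\cdot\mathrm{poly}\log N$ samples are possible together if and only if $\rho=O(\log\log N)$. For prime $n$ they are always possible (Lemma E.2). Using extra bins does not restore near-linear time (Corollary E.1).

The theorem concerns the hashing step. It does not exclude a near-linear-time sparse Fourier transform that works differently, for example with filters adapted to the signal. Part 2 bounds samples and makes no claim about running time. For even $n$, the exact base of the exponential lies between $2^{1/4}\approx1.19$ and $e/2\approx1.36$, and we do not determine it.

### 1.1 Related works

**Sparse Fourier transform in high dimension.** Sparse recovery itself needs only $k\cdot\mathrm{poly}\log N$ samples in any dimension, if time near-linear in $N$ is allowed [NSW19]. Sublinear-time algorithms for every dimension appear in [KVZ19, BKM+23], and a recent nonadaptive algorithm for $\mathbb Z_{2^a}^d$ is given in [CL26]. Lower bounds for sparse recovery, such as [DIPW10], do not depend on $d$. Since recovery is cheap in samples, a reduction from it cannot prove Theorem 1.2. We know of no earlier dimension-dependent lower bound for general hashing schemes.

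**Additive combinatorics.** The counting argument behind the exponent $1/4$ is that of Katz and Tao [KT99] for arithmetic projections. We rerun it with multiplicities. The logarithmic dependence on $p$ comes from Bukh's bound on sums of dilates [Buk08]. Green, Manners and Tao [GMT23] use $A+2\cdot A$ to compare the doubling of a set with its residues modulo $2$. Arithmetic Kakeya sets were recently applied to a different hashing problem, the maximum load of linear hashing [BCK+26]. Our contributions are the reduction from Fourier hashing to these inequalities and the construction that complements it.

## 2 Technical Overview

### 2.1 Our techniques for the lower bound

**A cheap bin is structured.** Let $A$ be the set of frequencies in a typical bin, so $A$ has density about $1/B$. The response $W_j$ has a noticeable part of its energy on $A$, and it is a combination of only $K$ characters. This forces $A$ to contain about $(B/K)|A|^3$ additive quadruples. If $K\approx B$, then $A$ resembles a subgroup.

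**A good bin is not structured.** Let $n$ be even. Apply Property II first to differences of order $2$, and then to differences in $2G$. It shows that $A$ is sparse in every coset of the kernel of doubling, and in every coset of its image. Hence, when $2^d\ge B$, the sums $a+2b$ with $a,b\in A$ spread over the whole group. The Katz–Tao argument then allows only about $|A|^3/B^{1/4}$ quadruples.

The argument needs both the kernel and the image of multiplication by $p$ to be large. This is where we use that $n$ is composite.

### 2.2 Our techniques for the upper bound

We first map frequencies to a torus of dimension $r\approx\rho$. There we use a truncated Gaussian window. Its effective supports in time and frequency have volumes whose product is about $(e/2)^r$, the constant of the entropic uncertainty principle [Bec75].

We make the window very wide, so that it distinguishes any two points of order dividing $n$. We then keep only the samples that satisfy one random congruence, as in averaging arguments for lattices [Loe97]. This replicates the passband at random positions and preserves the volume product. Finally we give the bins random centers, as in ball-carving hash functions [AI06].

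## 3 Organization

Section A fixes notation and states the tools that we cite. Section B bounds the additive energy of sets that are sparse in cosets. Section C proves the lower bound, and Section D constructs the scheme. Section E proves the main theorem and treats extra bins and prime side lengths.

## A Preliminaries

For $W:G\to\mathbb C$, let $\|W\|_2^2=\frac1N\sum_f|W(f)|^2$. For a prime $p\mid n$, the subgroups $G[p]=\{f:pf=0\}$ and $pG$ have sizes $p^d$ and $(n/p)^d$.

For a finite nonempty set $A$ in an abelian group, let $m\cdot A=\{ma:a\in A\}$, and let $kA$ be the $k$-fold sumset. Define
$$E(A):=\#\{(a,b,a',b')\in A^4:a+b=a'+b'\},$$
$$\Phi_p(A):=\max_y\#\{(a,b)\in A^2:a+pb=y\}.$$
For subsets of $\mathbb R^r$, $|\cdot|$ denotes volume. We write $\mathbb T=\mathbb R/\mathbb Z$.

**Fact A.1** (see [TV06, Chapters 2 and 6]). *The following hold for finite nonempty sets in any abelian group.*

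1. *(Balog–Szemerédi–Gowers.) There is an absolute constant $C_0\ge1$ with this property. If $E(A)\ge|A|^3/M$ and $J=(2M)^{C_0}$, then some $A'\subseteq A$ has $|A'|\ge|A|/J$ and $|A'+A'|\le J|A'|$.*
2. *(Plünnecke–Ruzsa.) If $|A+A|\le J|A|$, then $|kA-lA|\le J^{k+l}|A|$.*
3. *(Ruzsa covering.) Every set $Y$ is covered by at most $|A+Y|/|A|$ translates of $A-A$.*

**Lemma A.2** ([KT99]). *Let $F_i:V\to Y_i$, $i\in[m]$, be maps between finite nonempty sets. At least $|V|^{m+1}/\prod_i|Y_i|$ tuples $(v_0,\dots,v_m)$ satisfy $F_i(v_{i-1})=F_i(v_i)$ for all $i$.*

*Proof.* Draw $v_0$ uniformly, and draw $v_i$ uniformly from the fiber of $F_i$ containing $v_{i-1}$. Each $v_i$ is uniform on $V$. So step $i$ adds entropy $\log|V|-\mathrm H(F_i(v_i))\ge\log(|V|/|Y_i|)$. The total entropy is at most the logarithm of the number of tuples. ∎

## B Additive Energy Bounds

This section shows that $E(A)$ is small whenever $\Phi_p(A)$ is. We treat $p=2$ with an explicit exponent (Section B.1), then general $p$ (Section B.2). We then bound $\Phi_p(A)$ by coset densities (Section B.3).

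### B.1 The prime two

**Lemma B.1.** $E(A)\le2|A|^3\big(\Phi_2(A)/|A|\big)^{1/4}$.

*Proof.* Write $\Phi=\Phi_2(A)$, and let $R(\sigma)$ count the pairs in $A^2$ with sum $\sigma$. Set $\lambda=(\Phi|A|^3)^{1/4}$ and $S=\{\sigma:R(\sigma)>\lambda\}$. Then $|S|\le|A|^2/\lambda$. Let
$$V:=\{(\sigma,b,b'):\sigma\in S,\ \ b,\,b',\,\sigma-b,\,\sigma-b'\in A\}.$$
Since $|V|=\sum_{\sigma\in S}R(\sigma)^2$, we have $E(A)\le\lambda|A|^2+|V|$. We may assume that $V\ne\emptyset$.

Define three maps from $V$ to $A^2$:
$$F_1=(\sigma-b,\sigma-b'),\qquad F_2=(b,b'),\qquad F_3=(\sigma-b,b').$$
Call $(v_0,\dots,v_3)$, with $v_i=(\sigma_i,b_i,b_i')$, a *chain* if $F_i(v_{i-1})=F_i(v_i)$ for $i=1,2,3$. By Lemma A.2 there are at least $|V|^4/|A|^6$ chains. Every chain satisfies
$$\begin{aligned}\sigma_3+b_3'&=\sigma_2+b_3-(b_2-b_2')\\&=\sigma_2+b_3-(b_1-b_1')\\&=\sigma_2+b_3-(b_0-b_0'),\end{aligned}$$
where the three steps use the equations for $F_3$, $F_2$ and $F_1$, in that order.

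Fix $v_0$, $\sigma_2$ and $b_3$, which can be done in at most $|V||S||A|$ ways. This fixes $(\sigma_3-b_3')+2b_3'$. Both $\sigma_3-b_3'$ and $b_3'$ lie in $A$, so at most $\Phi$ choices remain for $v_3$. The rest of the chain is then determined by
$$b_1'=b_2'=b_3',\qquad b_1=b_2=\sigma_2-\sigma_3+b_3,\qquad\sigma_1=\sigma_0-b_0+b_1.$$
Comparing the two counts gives $|V|^3\le\Phi|S||A|^7\le\Phi|A|^9/\lambda$. By the choice of $\lambda$, both $|V|$ and $\lambda|A|^2$ are at most $\Phi^{1/4}|A|^{11/4}$. ∎

### B.2 General primes

Set $\gamma_2:=1/4$, and $\gamma_p:=1/(11C_0\log_2p)$ for odd $p$. Note that $\gamma_p\le1/4$. The next proof includes a version of Bukh's bound [Buk08] that is valid in groups with torsion.

**Lemma B.2.** *For every prime $p$, $E(A)\le2|A|^3\big(\Phi_p(A)/|A|\big)^{\gamma_p}$.*

*Proof.* Lemma B.1 covers $p=2$. For odd $p$, apply Fact A.1 with $M=|A|^3/E(A)$ to obtain $J$ and $A'$. Let $H=A'-A'$, which contains $0$. We have $|A'+H+H+H|\le J^7|A'|$. So $H+H+H\subseteq X+H$ for a set $X$ with $|X|\le J^7$.

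We claim that for each $m\ge1$, $m\cdot H\subseteq X_m+H$ for a set $X_m$ of size at most $J^{7\lfloor\log_2m\rfloor}$. Take $X_1=\{0\}$. For $m\ge2$ and $m'=\lfloor m/2\rfloor$,
$$m\cdot H\subseteq2\cdot(m'\cdot H)+H\subseteq2\cdot X_{m'}+H+H+H\subseteq(2\cdot X_{m'}+X)+H,$$
which proves the claim by induction.

Fix $a_0\in A'$. Then $A'+p\cdot A'\subseteq pa_0+X_p+A'+H$. This set has size at most $J^{7\log_2p+3}|A'|\le J^{10\log_2p}|A'|$. Therefore
$$\Phi_p(A)\ge\frac{|A'|^2}{|A'+p\cdot A'|}\ge\frac{|A|}{J^{11\log_2p}}=\frac{|A|}{(2M)^{1/\gamma_p}},$$
where the first step is the pigeonhole principle, the second uses $|A'|\ge|A|/J$, and the third uses $J=(2M)^{C_0}$. Rearranging proves the lemma. ∎

### B.3 Sets that are sparse in cosets

**Lemma B.3.** *Suppose $A\subseteq G$ has density at most $\beta_1$ in each coset of $G[p]$, and at most $\beta_2$ in each coset of $pG$. Then $\Phi_p(A)\le\beta_1\beta_2N$.*

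*Proof.* If $a+pb=y$, then $a\in y+pG$. This leaves at most $\beta_2|pG|$ choices of $a$. Given $a$, the element $b$ lies in one coset of $G[p]$, which leaves at most $\beta_1|G[p]|$ choices. Finally, $|pG|\cdot|G[p]|=N$. ∎

## C Lower Bound

In this section $p$ is a prime dividing $n$. We assume $B\le(n/p)^d$ and set $Q:=\min\{B,p^d\}$. We extract one typical bin (Section C.1), and then compare two estimates of its additive energy (Section C.2).

### C.1 A typical bin

**Lemma C.1.** *Suppose a $(K,B,L)$-scheme exists. Then there are a set $A\subseteq G$ and a function $W(f)=\sum_{t\in T}w(t)\chi_f(t)$ with $|T|\le K$ such that:*

1. *$|A|\ge N/(2LB)$;*
2. *$|W|\ge1$ on $A$, and $\|W\|_2^2\le12L^3/B$;*
3. *$A$ has density at most $12L^2/Q$ in each coset of $G[p]$, and at most $12L^2/B$ in each coset of $pG$.*

*Proof.* Draw the scheme and an independent uniform $f\in G$. Let $\mathcal E$ be the event $h(f)\ne\perp$. For a subgroup $H$, let $\pi_H$ be the fraction of $g\in f+H$ with $h(g)=h(f)$. Then
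$$\mathbb E[\mathbf 1_{\mathcal E}\,\pi_H]\le\frac1{|H|}+\frac1{|H|}\sum_{\Delta\in H\setminus\{0\}}\mathbb E\big[\mathbf 1_{\mathcal E}|W_{h(f)}(f+\Delta)|^2\big]\le\frac1{|H|}+\frac LB,$$
where the first step uses Property I at $f+\Delta$, and the second uses Property II. The right side is at most $2L/Q$ for $H=G[p]$, and at most $2L/B$ for $H=pG$. The two properties also give
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|W_{h(f)}\|_2^2\big]\le L^2/N+L/B\le2L^2/B.$$

Call $f$ *good* if $\mathcal E$ holds and
$$\pi_{G[p]}\le12L^2/Q,\qquad\pi_{pG}\le12L^2/B,\qquad\|W_{h(f)}\|_2^2\le12L^3/B.$$
By Markov's inequality, $f$ is good with probability at least $\frac1L-\frac3{6L}=\frac1{2L}$. Fix an outcome of the scheme with at least $N/(2L)$ good frequencies.

Some bin $j$ receives at least $N/(2LB)$ good frequencies. Let $A$ be the set of them, and let $W=W_j$. Parts 1 and 2 are immediate. Part 3 holds because any coset that meets $A$ contains a good frequency of bin $j$. ∎

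### C.2 Few samples force large energy

**Lemma C.2.** *Let $W(f)=\sum_{t\in T}w(t)\chi_f(t)$ with $|T|\le K$. Suppose $|W|\ge1$ on a set $A$ of density $\alpha$. Then*
$$\alpha^4\le\|W\|_2^4\cdot K\cdot E(A)/N^3.$$

*Proof.* Let $U=W/|W|$ on $A$ and $U=0$ elsewhere. Let $\widetilde U(t)=\frac1N\sum_fU(f)\overline{\chi_f(t)}$. Then
$$\alpha\le\frac1N\sum_fW(f)\overline{U(f)}=\sum_{t\in T}w(t)\overline{\widetilde U(t)}\le\|W\|_2\,K^{1/4}\Big(\sum_{t\in G}|\widetilde U(t)|^4\Big)^{1/4},$$
where the first step uses $|W|\ge1$ on $A$, the second expands $W$, and the third uses Hölder's inequality and $\sum_t|w(t)|^2=\|W\|_2^2$. By orthogonality of characters,
$$\sum_t|\widetilde U(t)|^4=\frac1{N^3}\sum_{a+b=a'+b'}U(a)U(b)\overline{U(a')U(b')}\le\frac{E(A)}{N^3}.\qquad∎$$

**Theorem C.3** (Lower bound). *Every $(K,B,L)$-scheme satisfies $K\ge BQ^{\gamma_p}/(2400L^9)$.*

*Proof.* Take $A$ and $W$ from Lemma C.1, and let $\alpha=|A|/N$. Lemma B.3 gives
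$$\frac{\Phi_p(A)}{|A|}\le\frac{12L^2}Q\cdot\frac{12L^2}B\cdot2LB=\frac{288L^5}Q.$$
Therefore
$$K\ge\frac{\alpha^4N^3}{\|W\|_2^4\,E(A)}\ge\frac{\alpha}{2\|W\|_2^4}\Big(\frac Q{288L^5}\Big)^{\gamma_p}\ge\frac{BQ^{\gamma_p}}{576L^7\,(288L^5)^{1/4}},$$
where the first step is Lemma C.2, the second is Lemma B.2, and the third uses Lemma C.1 and $\gamma_p\le1/4$. The denominator is at most $2400L^9$. ∎

## D Upper Bound

Let $p$ be the least prime factor of $n$, and let $d,B\ge2$. Set
$$r:=\min\{d,\ \max\{2,\lceil\log_pB\rceil\}\}.$$
We build a window on $\mathbb R^r$ (Section D.1), subsample it (Section D.2), and assemble the scheme (Section D.3). Below, $C_1$ and $C_2$ are absolute constants.

### D.1 Window construction

For $\psi:\mathbb R^r\to\mathbb C$, write $\Psi(\theta)=\int\psi(z)\mathbf e(\langle z,\theta\rangle)\,\mathrm dz$.

**Lemma D.1.** *There are a ball $D$, a bounded function $\psi$ supported on $D$, and a bounded set $\Omega$ of positive volume such that*
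$$2\le|\Psi|\le3\text{ on }\Omega,\qquad\|\psi\|_{L^2}^2\le C_1r|\Omega|,\qquad|D||\Omega|\le(e/2)^re^{10\sqrt r}.$$

*Proof.* The Gaussian $\psi_0(z)=2^{r/4}e^{-\pi|z|^2}$ has norm $1$ and equals its own transform. Under the density $\psi_0^2$, the variable $4\pi|z|^2$ has mean $r$ and variance $2r$. So the ball
$$D=\{z:4\pi|z|^2\le r+10\sqrt r\}$$
has mass at least $0.98$. On $D$ we have $\psi_0^2\ge1/V$, where $V=(e/2)^{r/2}e^{5\sqrt r}$. Hence $|D|\le V$.

Let $\psi_1=\psi_0\mathbf 1_D$. By Plancherel's theorem,
$$\int_D|\Psi_1|^2\ge(\sqrt{0.98}-\sqrt{0.02})^2\ge0.7.$$
The points of $D$ with $|\Psi_1|^2<1/(5V)$ contribute at most $0.2$. Also $|\Psi_1|^2\le\|\psi_0\|_{L^1}^2=2^{r/2}$, so the remaining values lie in $O(r)$ dyadic ranges. Thus for some $\lambda$, the set $\Omega=\{\theta\in D:\lambda\le|\Psi_1(\theta)|^2<2\lambda\}$ satisfies $1/\lambda=O(r|\Omega|)$. Take $\psi=2\psi_1/\sqrt\lambda$. ∎

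Replacing $(\psi,D,\Omega)$ by $(s^{-r}\psi(\cdot/s),\,sD,\,\Omega/s)$ preserves all three conclusions. We use this freedom next.

**Lemma D.2.** *In Lemma D.1, write $\nu=|\Omega|$. We may also assume that there is a prime $\ell$ with $1/8\le B\ell\nu\le1/4$ such that:*

1. *$|\theta|<1/(4n)$ for all $\theta\in\Omega$;*
2. *$\int_{|\theta|\ge1/(2n)}|\Psi|^2\le\nu/B$;*
3. *$\ell$ exceeds the diameter of $D$;*
4. *$\ell^{-r}\sum_{y\in\ell^{-1}\mathbb Z^r}|\Omega\cap(\Omega-y)|\le2\nu^2$.*

*Proof.* Dilate by $s$ and let $s\to\infty$, with $n,B,r$ fixed. Bertrand's postulate supplies $\ell=\Theta(s^r)$. Part 1 eventually holds because $\Omega$ is bounded, and Part 2 because $\Psi\in L^2$.

Since $r\ge2$, we have $s/\ell\to0$, which gives Part 3. Let $\Omega_0$ be the undilated set. After multiplication by $s^{2r}$, the left side of Part 4 is a Riemann sum of mesh $s/\ell$ for $y\mapsto|\Omega_0\cap(\Omega_0-y)|$. This function is continuous and compactly supported, and its integral is $|\Omega_0|^2$. So Part 4 eventually holds. ∎

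### D.2 Subsampling the window

Draw $\tau\in[0,1)^r$, $v\in\mathbb Z_\ell^r$ and $v_0\in\mathbb Z_\ell$ uniformly and independently. Define
$$Z:=\{z\in\mathbb Z^r:z+\tau\in D,\ \langle v,z\rangle\equiv v_0\ (\mathrm{mod}\ \ell)\},$$
$$P(\theta):=\ell\sum_{z\in Z}\psi(z+\tau)\,\mathbf e(\langle z,\theta\rangle).$$
These definitions give
$$|P(\theta+v/\ell)|=|P(\theta)|,\qquad\mathbb E|Z|=|D|/\ell\le8B|D||\Omega|.\tag1$$

**Lemma D.3.** *Let $y$ be uniform on $\Omega$ and independent of $(\tau,v,v_0)$. Then:*

1. *$\Pr[1\le|P(y)|\le4]\ge1-C_2r/B$;*
2. *$\mathbb E|P(y+\delta)|^2\le C_2r/B$ for every $\delta\in\frac1n\mathbb Z^r\setminus\mathbb Z^r$.*

*Proof.* Fix $\theta\in\mathbb R^r$, and let $P^*(\theta)=\mathbf e(\langle\tau,\theta\rangle)P(\theta)$. Condition on $\tau$. By Lemma D.2 Part 3, the integer points of $D-\tau$ are distinct modulo $\ell$. So they belong to $Z$ pairwise independently, each with probability $1/\ell$.

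Hence $P^*(\theta)$ has conditional variance at most $\ell\sum_z|\psi(z+\tau)|^2$, and conditional mean
$$\sum_{z\in\mathbb Z^r}\psi(z+\tau)\,\mathbf e(\langle z+\tau,\theta\rangle).$$
This mean is a bounded periodic function of $\tau$. Its Fourier coefficients are $\Psi(\theta+m)$ for $m\in\mathbb Z^r$. Averaging over $\tau$ and using Parseval's identity gives $\mathbb E P^*(\theta)=\Psi(\theta)$ and
$$\mathbb E|P^*(\theta)-\Psi(\theta)|^2\le\ell\|\psi\|_{L^2}^2+\sum_{m\ne0}|\Psi(\theta+m)|^2.\tag2$$
The first term is at most $C_1r\ell\nu\le C_1r/(4B)$.

By Lemma D.2 Part 1, the sets $\Omega+\eta$ with $\eta\in\frac1n\mathbb Z^r\setminus\{0\}$ are disjoint and lie in $\{|\theta|\ge1/(2n)\}$. Lemma D.2 Part 2 therefore gives
$$\mathbb E_y\sum_{\eta\in\frac1n\mathbb Z^r\setminus\{0\}}|\Psi(y+\eta)|^2\le1/B.\tag3$$

Let $C_2=C_1/4+1$. Equations (2) and (3) give $\mathbb E|P^*(y)-\Psi(y)|^2\le C_2r/B$. Since $2\le|\Psi(y)|\le3$, Part 1 follows from Markov's inequality. For Part 2, add $|\Psi(\theta)|^2$ to both sides of (2), set $\theta=y+\delta$, and apply (3). ∎

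### D.3 Hashing the frequencies

**Theorem D.4** (Upper bound). *There is a $(K,B,O(r))$-scheme on $\mathbb Z_n^d$ with $K=32B(e/2)^re^{10\sqrt r}$.*

*Proof.* Suppose first that $B<4C_2r$. Then $B=O(1)$, because $r\le\log_2B+2$. In this case one sample and one nonzero bin, with $W_1\equiv1$ and $h\equiv1$, give slack $B$. From now on assume $B\ge4C_2r$.

**The scheme.** If $r=d$, let $\Sigma$ be the identity matrix. Otherwise draw $\Sigma\in\mathbb Z_n^{r\times d}$ uniformly. Put $\theta(f)=\Sigma f/n\in\mathbb T^r$. Every nonzero element of $G$ has order at least $p$, and $p^r\ge B$ when $r<d$. So in both cases
$$\Pr[\theta(\Delta)=0]\le1/B\quad\text{for all }\Delta\ne0.\tag4$$

Independently, draw $Z$ and $P$ as in Section D.2, and uniform centers $\xi_1,\dots,\xi_B\in\mathbb T^r$. The bins are
$$u_j=\ell\sum_{z\in Z}\psi(z+\tau)\,\mathbf e(-\langle z,\xi_j\rangle)\,x(\Sigma^\top z).$$
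They use at most $|Z|$ samples, and $W_j(f)=P(\theta(f)-\xi_j)$.

Identify $\Omega$ with its image in $\mathbb T^r$. For a frequency $f$ and $(j,a)\in[B]\times\mathbb Z_\ell$, let
$$y_{j,a}:=\theta(f)-\xi_j-av/\ell.$$
Each $y_{j,a}$ is uniform on $\mathbb T^r$ and independent of $(\Sigma,\tau,v,v_0)$. Say that $(j,a)$ *catches* $f$ if $y_{j,a}\in\Omega$ and $1\le|P(y_{j,a})|\le4$.

Let $h(f)$ be the least $j$ in a catching pair, or $\perp$ if there is none. If $|Z|>K$, take no samples and set $h\equiv\perp$. Write $\mu=B\ell\nu\in[1/8,1/4]$.

**Property I.** By (1), $|W_j(f)|=|P(y_{j,a})|$. So $1\le|W_{h(f)}(f)|\le4$ whenever $h(f)\ne\perp$.

Let $X$ be the number of catching pairs if $|Z|\le K$, and let $X=0$ otherwise. By (1), Lemma D.1 and Markov's inequality, $\Pr[|Z|>K]\le1/4$. Together with Lemma D.3 Part 1, this gives $\mathbb EX\ge\mu/2$.

For distinct pairs $(j,a)$ and $(j',a')$, both $y_{j,a}$ and $y_{j',a'}$ lie in $\Omega$ with probability at most $2\nu^2$. If $j\ne j'$, this follows from independence. If $j=j'$, their difference is uniform on $\ell^{-1}\mathbb Z^r/\mathbb Z^r$ and independent of $y_{j,a}$, so Lemma D.2 Part 4 applies. Thus $\mathbb EX^2\le\mu+2\mu^2\le3\mu/2$, and
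$$\Pr[h(f)\ne\perp]\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac\mu6\ge\frac1{48}.$$

**Property II.** For $g\ne f$,
$$\begin{aligned}\mathbb E\big[\mathbf 1_{h(f)\ne\perp}|W_{h(f)}(g)|^2\big]&\le\sum_{j,a}\mathbb E\big[\mathbf 1_{(j,a)\text{ catches }f}\,|P(y_{j,a}+\theta(g-f))|^2\big]\\&\le\mu\Big(\frac{C_2r}B+\frac{16}B\Big),\end{aligned}$$
where the first step uses (1). The second step uses Lemma D.3 Part 2 when $\theta(g-f)\ne0$, and otherwise uses (4) and $|P(y_{j,a})|\le4$. So both properties hold with $L=O(r)$. ∎

## E Main Theorem and Consequences

*Proof of Theorem 1.2.* Since $n$ is composite, $p\le\sqrt n$. Hence $B\le\sqrt N\le(n/p)^d$, and Theorem C.3 applies with $Q=p^\rho$. We have $Q^{\gamma_p}=2^{\rho/4}$ for $p=2$, and $Q^{\gamma_p}=2^{\rho/(11C_0)}$ for odd $p$. This proves Part 1. Part 2 follows from Theorem D.4, since $r\le\rho+2$. ∎

An algorithm for sparsity $k$ needs the noise factor $L/B$ to be about $1/k$. It could accept a large slack and compensate with more bins. But reading the samples and filling the bins takes time at least $K+B$, and this sum remains superlinear.

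**Corollary E.1.** *Let $n\ge4$ be even, $k\ge2$ and $d\ge2\log_2k$. Every $(K,B,L)$-scheme with $L/B\le1/k$ has $K+B=\Omega(k^{36/35})$.*

*Proof.* We may assume $B\le k^2$, so $2\le B\le2^d\le\sqrt N$. Theorem 1.2 gives $2400K\ge B^{5/4}(k/B)^9$. Hence $(K+B)^{35/4}\ge KB^{31/4}\ge k^9/2400$. ∎

Finally we record the folklore scheme for prime side lengths. It shows that Theorem 1.2 needs $n$ to be composite.

**Lemma E.2.** *If $n$ is prime, there is a $(B,B,8)$-scheme on $\mathbb Z_n^d$ for every $B$ and $d$.*

*Proof.* Let $a=\lfloor\log_nB\rfloor$ and $m=\lfloor B/n^a\rfloor$. Then $m<n$ and $B/2\le mn^a\le B$. Draw $t_0,\dots,t_a\in G$ and $\xi\in\mathbb T$ uniformly and independently. For $j\in\mathbb Z_m\times\mathbb Z_n^a$, let
$$W_j(f)=\frac2m\sum_{z=0}^{m-1}\mathbf e\Big(z\Big(\frac{\langle f,t_0\rangle}n-\xi-\frac{j_0}m\Big)\Big)\cdot\prod_{i=1}^a\mathbf 1[\langle f,t_i\rangle=j_i].$$
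Expanding the indicators in characters shows that all bins use the same set of at most $mn^a$ samples.

Define $h(f)$ by taking $j_i=\langle f,t_i\rangle$ for $i\ge1$, and choosing $j_0$ so that the offset $\langle f,t_0\rangle/n-\xi-j_0/m$ is within $1/(2m)$ of an integer. Then $4/\pi\le|W_{h(f)}(f)|\le2$.

Because $\xi$ is uniform, the offset modulo $1$ is independent of $t_0,\dots,t_a$. For $g\ne f$, the values $\langle g-f,t_i\rangle$ are independent and uniform on $\mathbb Z_n$. Therefore $\mathbb E|W_{h(f)}(g)|^2=4/(mn^a)\le8/B$. ∎
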